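\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\F{\mathcal{F}}
\def\L{\mathcal{L}}
\def\J{\mathcal{J}}
\def\SC{\mathcal{S}}
\def\Err{\mathcal{E}}
\def\OO{\mathbf{O}}
\def\Id{\mathrm{Id}}
\def\Lip{\mathrm{Lip}}
\def\eps{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{\bf Convergence rate of Markov chains in the optimal stopping of degenerate diffusions with application to American options}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We approximate by Markov chains, with time step $h$, the optimal stopping problem for a multidimensional diffusion with smooth bounded coefficients and a bounded Lipschitz semiconvex payoff. The diffusion may degenerate in an arbitrary way. We prove that the error is $O(h^{1-\eta})$ for every $\eta>0$, where the available estimates give at best the order $1/2$. The bound is uniform in the starting point for Milstein-type and splitting schemes and, if the diffusion is elliptic, for all locally consistent chains. For a general locally consistent chain, such as the Euler scheme, it holds at almost every starting point and, under H\"ormander's condition, in the whole continuation region. We also show that at exceptional points the Euler scheme may have no better order than $1/2$, even for a smooth payoff.
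\end{abstract}

\tableofcontents

\section{Introduction}
This paper concerns the speed at which Markov chain methods compute the value
$$
v(y)=\sup_{\tau\le T}\E[g_\tau(Y_\tau)],\qquad dY_t=\mu(Y_t)dt+\sigma(Y_t)dW_t,\quad Y_0=y\in\R^d,
$$
of an optimal stopping problem, for instance the price of an American option. Trees, explicit finite differences and simulation schemes all replace $Y$ by a chain with time step $h$ and then apply dynamic programming. Their convergence is classical \cite{AK,KD}. For European options, Briani, Caramellino and Terenzi \cite{BCT} proved that a chain which matches the first three local moments has weak order one, provided that the solution of the Kolmogorov equation has four space derivatives; see also \cite{Lo}. American options are their stated reason for working with trees, but their proof does not reach this case, because the value function of a stopping problem is in general not even twice differentiable.

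The general estimates for optimal stopping are indeed far from order one. Krylov's method \cite{Kr} gives the order $1/4$ in time for finite differences with Lipschitz data \cite{Ja,GS,Si}, and the same order is obtained in \cite{BDG} for one-dimensional trees. Bally and Pag\`es \cite{BP} showed that, for a semiconvex payoff, restricting the exercise dates to a grid costs $O(h)$. However their bound becomes $O(\sqrt h)$ once the diffusion is replaced by its Euler scheme, and the estimates for reflected backward equations in \cite{BC} do not go beyond this order. The closest result we know is due to Lamberton \cite{La02,La18}, who obtained the error $O(h|\log h|^\alpha)$ for the put in the one-dimensional Black--Scholes model. His proof relies on fine properties of the exercise boundary. To our knowledge, no comparable rate is available in several dimensions with variable coefficients, even under uniform ellipticity.

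In the first part of the paper (Section \ref{sect-main}) we state our main result, Theorem \ref{main}: the order is $1-\eta$ for every $\eta>0$, in any dimension, with no nondegeneracy condition and no information on the free boundary. The noise may be discrete and the transition probabilities may depend on the state in an irregular way. Degeneracy produces one phenomenon which is absent in the European theory for smooth payoffs. A chain may drift by $\sqrt h$ in a direction which the diffusion never explores, and the holder of the option can profit from this. So the Euler scheme may be of order $1/2$ at some starting points (Proposition \ref{sharp}). We prove that these points form a null set, and that there are none for the chains which satisfy a tangency condition.

The second part (Sections \ref{sect-flow} and \ref{sect-proof}) contains the proof. As in \cite{La18}, we split the value function into a European part and an early exercise premium. We decompose the premium into nonnegative pieces, one for each dyadic time scale. The local error on each piece is bounded by a small multiple of the piece itself, so that it is only paid shortly before exercise. A reduction to linear estimates also underlies the maximum norm bounds for finite elements in elliptic obstacle problems, see \cite{NOS}. The derivative bounds that we need come from the integration by parts of Kusuoka and Stroock \cite{KS,Ku}. We truncate it at a high order, and this replaces their bracket conditions by a negligible remainder; formulas with a remainder of this kind are used, for another purpose, in \cite{HM}. Finally, the directions which are not tangent to the diffusion are handled by semiconvexity and a small viscosity.

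Let us state what is not covered. We need smooth coefficients and we do not consider jumps, so the Heston and Bates models of \cite{BCT} are outside our setting. Also, we do not know whether the factor $h^{-\eta}$ can be removed.

\section{Notation}\label{sect-notation}

$\bullet$ $C_b^\infty$ is the space of the smooth functions which are bounded together with all their derivatives. We write $\|f\|_\infty$ for the supremum norm, $\Lip(f)$ for the Lipschitz constant, $\star$ for transposition and $e_1,\dots,e_d$ for the canonical basis of $\R^d$.

\smallskip
$\bullet$ $\SC_K$ is the set of the functions $f$ on $\R^d$ such that $\|f\|_\infty\le K$, $\Lip(f)\le K$ and $f+K|x|^2$ is convex. This set is stable under suprema.

\smallskip
$\bullet$ Vector fields are identified with first order operators, $[V,B]=DB\,V-DV\,B$, and $\exp(V)x$ is the flow of $V$ at time one. Given $V_0,V_1,\dots,V_k$, we assign the weight $2$ to $V_0$ and the weight $1$ to the other fields. A \emph{bracket} is a field $[V_{j_r},\dots[V_{j_1},V_i]\dots]$ with $r\ge0$, $i\geq1$ and $j_1,\dots,j_r\ge0$. A \emph{word} is a composition of one or more brackets. Weights are added in both operations.

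\smallskip
$\bullet$ $T>0$ is fixed, $h=T/N$ and $t_n=nh$. For a filtration $(\F_n)_{n\le N}$, we set $\E_n=\E[\,\cdot\mid\F_n]$, and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. For a random variable $Z$ attached to the step from $n$ to $n+1$, the notation $Z=\OO(a)$ means that $\E_n|Z|^p\le C_pa^p$ a.s.\ for every $p\geq1$, with $C_p$ independent of $n$, $h$ and the starting point.

\smallskip
$\bullet$ The constants $C,c>0$ may change from line to line. They depend only on $T$, $\eta$ and the constants in the assumptions, unless we say otherwise.

\section{Almost first order convergence of optimal stopping values}\label{sect-main}
Let $W$ be an $m$-dimensional Brownian motion and let $Y$ solve
$$
dY_t=\mu(Y_t)dt+\sigma(Y_t)dW_t,\qquad Y_0=y\in\R^d.
$$
The following two conditions are in force in the whole paper:
\begin{itemize}
\item[(a)] $\mu$ and $\sigma$ belong to $C_b^\infty$;
\item[(b)] for some $K$, one has $g_t\in\SC_K$ and $\|g_t-g_s\|_\infty\le K|t-s|$ for all $s,t\in[0,T]$.
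\end{itemize}
For example, (b) holds for the discounted basket put $g_t(x)=e^{-rt}(k-\sum_ia_ie^{x_i})^+$, $a_i>0$, and for the put on the minimum of several assets.

We denote by $V_1,\dots,V_m$ the columns of $\sigma$ and we set
$$
V_0=\mu-\frac12\sum_{i=1}^mDV_i\,V_i,\qquad M(x,z)=\frac12\sum_{i,j=1}^m(z^iz^j-\mathbf 1_{i=j})\,DV_j(x)V_i(x).
$$
Thus $V_0$ is the Stratonovich drift and $M$ is the Milstein correction without L\'evy areas. We denote by $(B_k)_k$ the finite list of the fields $V_i$ and $[V_i,V_j]$, $1\le i,j\le m$.

Let $(Y^h_n)_{n\le N}$ be a Markov chain with respect to a filtration $(\F_n)$, with $Y^h_0=y$. For an adapted process $S$ and a stopping time $\tau\le N$ we put $\J(S,\tau)=\E[g_{t_\tau}(S_\tau)]$, and we define
$$
v(y)=\sup_{\tau\le T}\E[g_\tau(Y_\tau)],\qquad v^h(y)=\sup_{\tau\le N}\J(Y^h,\tau).
$$
The number $v^h(y)$ is the output of backward dynamic programming. In particular it does not change when independent random variables are added to the filtration. Our basic requirement on the chain is local consistency.

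\medskip\noindent
\textbf{Assumption $\mathcal C$.} \textit{There are adapted sequences $\xi_n\in\R^m$ and $\zeta_n\in\R^d$, both $\OO(1)$, such that
$$
Y^h_{n+1}=Y^h_n+h\mu(Y^h_n)+\sqrt h\,\sigma(Y^h_n)\xi_{n+1}+h\zeta_{n+1}
$$
and
\begin{gather*}
\E_n\xi_{n+1}=0,\qquad \E_n[\xi_{n+1}\xi_{n+1}^\star]=\Id,\qquad \E_n[\xi^i_{n+1}\xi^j_{n+1}\xi^k_{n+1}]=\OO(\sqrt h),\\
\E_n\zeta_{n+1}=\OO(h),\qquad \E_n[\zeta_{n+1}\xi_{n+1}^\star]=\OO(\sqrt h).
\end{gather*}}

For a bound which is uniform in $y$, we ask that the terms of size $h$ be tangent to the diffusion.

\medskip\noindent
\textbf{Assumption $\mathcal T$.} \textit{There are adapted sequences $\lambda_n^k$ and $\zeta'_n$, all $\OO(1)$, such that
$$
\zeta_{n+1}=M(Y^h_n,\xi_{n+1})+\sum_k\lambda^k_{n+1}B_k(Y^h_n)+\sqrt h\,\zeta'_{n+1}.
$$}

We say that the \emph{uniform H\"ormander condition} holds if, for a finite family of brackets $B$ of $V_0,\dots,V_m$, one has $\sum_B(B(x)\cdot z)^2\ge c|z|^2$ for all $x,z\in\R^d$.

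\begin{theorem}\label{main}
Let Assumption $\mathcal C$ hold and let $\eta>0$.
\begin{itemize}
\item[$(i)$] If Assumption $\mathcal T$ holds, then for every $y$ and $N$,
$$
|v^h(y)-v(y)|\le Ch^{1-\eta}.
$$
\item[$(ii)$] In general, there is a function $\Lambda:\R^d\to[1,\infty]$, which depends neither on $h$ nor on the chain, such that $\sup_z\int_{|y-z|\le1}\Lambda(y)dy<\infty$ and, for every $y$ and $N$,
$$
|v^h(y)-v(y)|\le C\Lambda(y)h^{1-\eta}.
$$
So the order $1-\eta$ holds in $L^1_{\rm loc}$ and at almost every starting point.
\item[$(iii)$] Under the uniform H\"ormander condition, $\Lambda(y)<\infty$ whenever $v(y)>g_0(y)$.
\end{itemize}
\end{theorem}

The proof is given in Section \ref{sect-proof}. We first look at the schemes to which the theorem applies.

\subsection{Examples: trees, finite differences and simulation schemes}
In the first three examples the $\xi_n$ are i.i.d.\ and centered, with identity covariance, null third moments and finite moments of any order. They may be Gaussian vectors or coin flips.

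\smallskip
\emph{1. The Euler scheme.} Here $\zeta=0$, so $\mathcal C$ holds. Assumption $\mathcal T$ holds as well when $M=0$, for instance if $\sigma$ is constant, or if $m=1$ and $\xi_n=\pm1$.

\smallskip
\emph{2. Milstein-type and splitting schemes.} The choice $\zeta=M$ satisfies $\mathcal C$ and $\mathcal T$ for arbitrary vector fields. By Taylor's formula, the same is true for the scheme $Y^h_{n+1}=\exp(\sqrt h\sum_i\xi^i_{n+1}V_i+hV_0)Y_n^h$ and for the Ninomiya--Victoir scheme \cite{NV}. For the latter,
$$
\zeta=M\pm\frac12\sum_{i<j}\xi^i\xi^j[V_i,V_j]+\OO(\sqrt h).
$$

\emph{3. Recombining versions.} Round each step of these schemes, randomly and without bias, to a lattice. This amounts to multilinear interpolation in the dynamic programming. Assumption $\mathcal C$ is preserved if the mesh is $h$, and both assumptions are preserved if it is $h^{3/2}$.

\smallskip
\emph{4. Elliptic diffusions.} If the fields $B_k$ span $\R^d$ uniformly, then $\mathcal T$ follows from $\mathcal C$. Suppose in particular that $\sigma$ is a square matrix with bounded inverse. Consider any chain whose increments $\Delta=\OO(\sqrt h)$ satisfy
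$$
\E_n\Delta=\mu h+\OO(h^2),\qquad \E_n[\Delta\Delta^\star]=\sigma\sigma^\star h+\OO(h^2),\qquad \E_n[\Delta^i\Delta^j\Delta^k]=\OO(h^2).
$$
These are the moment conditions of \cite{BCT}, in uniform form. The vector $\tilde\xi=h^{-1/2}\sigma^{-1}(\Delta-\E_n\Delta)$ has conditional covariance $Q=\Id+\OO(h)$, and $\mathcal C$ holds with $\xi=Q^{-1/2}\tilde\xi$. So $(i)$ applies. For explicit monotone centered finite differences with $\Delta x$ proportional to $\sqrt h$, the error is therefore $O(\Delta x^{2-2\eta})$.

\subsection{Sharpness}
The order cannot exceed one, and exceptional points do occur in $(ii)$.

\begin{proposition}\label{sharp}
There are smooth data satisfying {\rm(a)} and {\rm(b)} for which:
\begin{itemize}
\item[$(i)$] $\mathcal C$ and $\mathcal T$ hold and $(v(y)-v^h(y))/h$ has a nonzero limit for almost every $y$;
\item[$(ii)$] the Gaussian Euler scheme satisfies $v^h(0)-v(0)\ge c\sqrt h$ for small $h$.
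\end{itemize}
\end{proposition}

\begin{proof}
$(i)$ Take $Y=y+W$ in dimension one, the simple random walk, and $g_t(x)=e^t(2+\cos x)$. Both payoff processes are submartingales for small $h$. Hence
$$
v(y)-v^h(y)=e^T\cos y\,\big(e^{-T/2}-\cos^N\sqrt h\big)=\frac{Th}{12}\,e^{T/2}\cos y+O(h^2).
$$

$(ii)$ Take $d=2$, $m=1$, $\sigma(x)=(1,\cos x_1)^\star$, $\mu(x)=(0,-\frac12\sin x_1)^\star$ and $g_t(x)=(T-t)\sin I(x)$, with $I(x)=x_2-\sin x_1$. Since $I(Y_t)$ is constant, $v(0)=0$. For the Euler scheme, $I_n=I(Y^h_n)$ satisfies
$$
I_{n+1}-I_n=\frac h2(\xi_{n+1}^2-1)\sin W_{t_n}+\frac{h^{3/2}}6\xi_{n+1}^3\cos W_{t_n}+\OO(h^2).
$$
For $n=\lfloor N/2\rfloor$ this gives $|\E I_n|\le Ch$, $\E I_n^2\ge ch$ and $\E I_n^4\le Ch^2$. By H\"older's inequality $\E|I_n|\ge c\sqrt h$, and so $\E(\sin I_n)^+\ge c\sqrt h$. It remains to stop at $n$ if $\sin I_n>0$ and at $N$ otherwise.
\end{proof}

\section{Flow chains and their convergence rate}\label{sect-flow}
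We first prove the estimate for chains which move along the flows of the vector fields. We may assume that $\eta<1/2$. Let $q$ be the integer such that $2^q\le N<2^{q+1}$, and set
$$
\bar h=T2^{-q},\qquad R=2^{\eta q/7},\qquad \delta=R^4\bar h,\qquad \delta_j=2^j\delta .
$$
Then $h\le\bar h<2h$ and $R^7\le Ch^{-\eta}$, while any fixed power of $q$ is at most $CR$. Since $g$ is bounded, we can always suppose that $q$ is large.

We add a viscosity $\eps$, which will be either $\bar h^2$ or $R\bar h$. That is, we set $V_{m+l}=\sqrt\eps\,e_l$ for $l=1,\dots,d$, we enlarge $W$, and we consider
$$
dX_t=V_0(X_t)dt+\sum_{i=1}^{m+d}V_i(X_t)\circ dW^i_t,\qquad \L=V_0+\frac12\sum_{i=1}^{m+d}V_i^2 .
$$
From now on, brackets and words are built with all these fields. We denote by $P_s$ the semigroup of $X$ and by
$$
u_t(x)=\sup_{\tau\le T-t}\E[g_{t+\tau}(X^x_\tau)]
$$
its value function. The same objects for $\eps=0$ are $P^0_s$ and $u^0_t$, so that $v=u_0^0$. All the times $s$ below are at most $6T$, and the constants do not depend on $\eps$.

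\subsection{Regularity of the value function}
Recall (see e.g.\ \cite{PS}) that $u_{t+s}(X_s^x)$ is a supermartingale and that
$$
\tau_{t,x}=\inf\{s\ge0:u_{t+s}(X^x_s)=g_{t+s}(X^x_s)\}
$$
is optimal. The early exercise premium is $\pi_t=u_t-P_{T-t}g_T$. For $t\le T$ and $s>0$ we define
\begin{align*}
F_{t,s}&=\pi_t-P_s\pi_{t+s},\\
\Theta_{t,s}(x)&=1+s^{-2}\sum_{l=1}^d|u_t(x+se_l)+u_t(x-se_l)-2u_t(x)|,
\end{align*}
with the convention that $\pi_t=F_{t,s}=\Theta_{t,s}=0$ for $t>T$. Notice that
\begin{equation}\label{Fu}
F_{t,s}=u_t-P_{s'}u_{t+s'},\qquad s'=s\wedge(T-t),\quad t\le T.
\end{equation}

\begin{lemma}\label{reg}
\begin{itemize}
\item[$(i)$] $u_t\in\SC_C$, $P_s\SC_K\subset\SC_{CK}$ and $\|u_t-u^0_t\|_\infty\le C\sqrt\eps$.
\item[$(ii)$] $P_sg_t\ge g_t-Cs$ and $2P_sg_t\le P_{4s}g_t+g_t+Cs$.
\item[$(iii)$] $0\le F_{t,s}(x)\le C\,\E(s-\tau_{t,x})^+\le Cs$ for $t\le T$.
\item[$(iv)$] $|\nabla F_{t,s}|\le C(s^{-1}F_{t,s}+s\,\Theta_{t,s})$ almost everywhere.
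\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ The usual estimates for stochastic flows give
$$
\E\sup_s|X_s^{x+z}-X_s^{x-z}|^2+\E\sup_s|X_s^{x+z}+X_s^{x-z}-2X_s^x|\le C|z|^2 .
$$
Hence $x\mapsto\E[g_{t+\tau}(X^x_\tau)]$ belongs to $\SC_C$ for every stopping time $\tau$, and we take the supremum. The assertion on $P_s$ is proved in the same way. The last bound follows from $\E\sup_s|X^x_s-Y^x_s|\le C\sqrt\eps$.

$(ii)$ Let $G=\sum_iV_i(x)W^i_1$. Since $\E|X^x_s-x-\sum_iV_i(x)W^i_s|\le Cs$, we have $|P_sg_t(x)-\E g_t(x+\sqrt sG)|\le Cs$. We take the expectation, with $z=\sqrt sG$, in the inequalities
$$
g_t(x+z)+g_t(x-z)\ge2g_t(x)-C|z|^2,\qquad g_t(x+2z)+g_t(x)\ge2g_t(x+z)-C|z|^2 .
$$

$(iii)$ The lower bound is the supermartingale property. With $\tau=\tau_{t,x}$, the strong Markov property and $(ii)$ give
$$
P_{s'}u_{t+s'}(x)\ge\E[g_{t+\tau\vee s'}(X^x_{\tau\vee s'})]\ge u_t(x)-C\,\E(s'-\tau)^+ .
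$$

$(iv)$ By \eqref{Fu}, $F_{t,s}=u_t-f$ with $f\in\SC_C$. Let $x$ be a point where $u_t$ and $f$ are differentiable, and write $T_zf=f(x+z)-f(x)-z\cdot\nabla f(x)$. For $z=\pm se_l$, semiconvexity gives $T_zf\ge-Cs^2$ and $T_{-z}u_t\ge-Cs^2$. The second inequality implies $T_zu_t\le Cs^2\Theta_{t,s}(x)$. Therefore
$$
0\le F_{t,s}(x+z)\le F_{t,s}(x)+z\cdot\nabla F_{t,s}(x)+Cs^2\Theta_{t,s}(x),
$$
and we use both signs of $z$.
\end{proof}

The next proposition says that, up to powers of $R$ and a negligible remainder, $P_s$ regularizes along the vector fields as in the elliptic case. It is essential that the bound contains $P_s|f|$ rather than $\|f\|_\infty$. The proof uses Malliavin calculus and is deferred to Appendix \ref{app}.

\begin{proposition}\label{smooth}
Let $2h\le s\le6T$ and let $f$ be bounded and measurable. For every word $\mathcal B$ of weight $k$,
\begin{equation}\label{sm1}
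|\mathcal BP_sf|\le C(R/s)^{k/2}P_s|f|+Ch^{10}\|f\|_\infty,
\end{equation}
with $C$ depending on $k$. If $f$ is also Lipschitz, $i,j,l\geq1$ and $\max(i,j,l)>m$, then
\begin{equation}\label{sm2}
|V_iV_jV_lP_sf|\le C\sqrt\eps\,(R/s)P_s|\nabla f|+Ch^{10}(\|f\|_\infty+\Lip(f)).
\end{equation}
\end{proposition}

As a first consequence, exercise is very unlikely to come soon when the value is not close to the payoff. Set $\delta_*=R^2\delta$.

\begin{lemma}\label{far}
There is $C_0$ such that, if $t+4\delta_*\le T$ and $u_t(x)-g_t(x)>C_0\delta_*$, then $\P(\tau_{t,x}\le3\delta)\le Ch^{10}$.
\end{lemma}

\begin{proof}
Let $f=u_{t+\delta_*}-g_{t+\delta_*}\ge0$, and consider the martingale $G_a=P_{\delta_*-a}f(X^x_a)$, $0\le a\le3\delta$. By \eqref{sm1}, its It\^o integrands are bounded by $C(R/\delta_*)^{1/2}(G_a+h)$. So $(G_a+h)/(G_0+h)$ is the stochastic exponential of a continuous martingale with quadratic variation at most $CR\delta/\delta_*=C/R$. By the exponential martingale inequality, outside an event of probability $e^{-cR}\le Ch^{10}$,
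\begin{equation}\label{half}
G_a+h\ge\tfrac12(G_0+h)\qquad\mbox{for all }a\le3\delta .
\end{equation}
If $a=\tau_{t,x}\le3\delta$, the supermartingale property and Lemma \ref{reg}$(ii)$ give
$$
G_a\le(u_{t+a}-g_{t+a})(X_a^x)+C\delta_*=C\delta_* .
$$
On the other hand, $P_{4\delta_*}g_t\le u_t+C\delta_*$. Thus, by $(iii)$ and $(ii)$ of the same lemma,
$$
G_0\ge u_t(x)-P_{\delta_*}g_t(x)-C\delta_*\ge\tfrac12(u_t(x)-g_t(x))-C\delta_* .
$$
For $C_0$ large, these two bounds contradict \eqref{half}.
\end{proof}

\subsection{Consistency and stability}
A \emph{flow chain} is an adapted process, not necessarily Markov, such that $Z_0=x$ and
$$
Z_{n+1}=\exp(A_n)Z_n,\qquad A_n=\sqrt h\sum_{i=1}^{m+d}\xi^i_{n+1}V_i+hV_0+h\sum_k\lambda^k_{n+1}B_k .
$$
Here $\xi_{n+1}\in\R^{m+d}$ and $\lambda_{n+1}$ are $\OO(1)$ and, conditionally on $\F_n$, they are centered, $\xi_{n+1}$ has identity covariance and $\lambda_{n+1}$ is uncorrelated with $\xi_{n+1}$. We consider two types, labelled by $\iota\in\{0,1\}$.
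\begin{itemize}
\item[] \emph{Type $\iota=0$:} $\eps=\bar h^2$ and all the conditional third moments of $\xi_{n+1}$ are $\OO(\sqrt h)$.
\item[] \emph{Type $\iota=1$:} $\eps=R\bar h$ and $\E_n[\xi^i_{n+1}\xi^j_{n+1}\xi^l_{n+1}]$ is $\OO(\sqrt h)$ if $i,j,l\le m$, and $\OO(\sqrt{h/\eps})$ otherwise.
\end{itemize}
The local error on a function $\varphi$ is
$$
\Err_n\varphi=\E_n[\varphi(Z_{n+1})]-P_h\varphi(Z_n).
$$

\begin{lemma}\label{cons}
Let $\delta\le s\le5T$ and let $f$ be bounded and measurable. Then
\begin{equation}\label{c1}
|\Err_nP_sf|\le C(Rh/s)^{3/2}P_{s+h}|f|(Z_n)+Ch^{10}\|f\|_\infty .
\end{equation}
If $\|f\|_\infty+\Lip(f)\le C$, then
\begin{equation}\label{c2}
|\Err_nP_sf|\le C\Big(\frac{Rh}s\Big)^2P_{s+h}|f|(Z_n)+\iota\,C\frac{Rh^2}sP_{s+h}|\nabla f|(Z_n)+Ch^{10}.
\end{equation}
\end{lemma}

\begin{proof}
Set $w(t,\cdot)=P_{s+h-t}f$ for $0\le t\le h$, and $\tilde V_0=\partial_t+V_0$, so that $\tilde V_0w=-\frac12\sum_iV_i^2w$. Give the weight $2$ to $\tilde V_0$. Any composition of brackets and copies of $\tilde V_0$, applied to $w$, is a linear combination of words of the same weight applied to $w$. Indeed, we can move the rightmost $\tilde V_0$ to the right by using $[\tilde V_0,B]=[V_0,B]$, replace it by $-\frac12\sum_iV_i^2$, and iterate. So \eqref{sm1} applies to all these compositions.

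Let $\tilde A=A_n+h\partial_t$. Taylor's formula along the flow of $\tilde A$ gives
$$
\Big|w(h,Z_{n+1})-\sum_{j<p}\frac1{j!}\tilde A^jw(0,Z_n)\Big|\le\sup_{[0,h]\times\R^d}|\tilde A^pw| .
$$
Each term of $\tilde A^j$ is the product of $h^{k/2}$, with $j\le k\le2j$, of a monomial in $(\xi_{n+1},\lambda_{n+1})$ and of a composition of weight at most $k$. Since $Rh/s\le R^{-3}$, for a large fixed $p$ the right hand side is $\OO(h^{10}\|f\|_\infty)$.

We now apply $\E_n$ and sort the terms according to $k$. The term $k=0$ is $P_hP_sf(Z_n)$. The terms with $k=1$ are centered. Those with $k=2$ give $h(\tilde V_0+\frac12\sum_iV_i^2)w=0$. For $k=3$, the only terms which are not centered give
\begin{equation}\label{third}
\frac{h^{3/2}}6\sum_{i,j,l}\E_n[\xi^i_{n+1}\xi^j_{n+1}\xi^l_{n+1}]\,V_iV_jV_lP_{s+h}f(Z_n).
\end{equation}
By \eqref{sm1}, the terms with $k\ge4$ contribute at most $C(Rh/s)^2P_{s+h}|f|(Z_n)+Ch^{10}\|f\|_\infty$. Applying \eqref{sm1} to \eqref{third} we get \eqref{c1}. To get \eqref{c2}, we use \eqref{sm1} where the third moment is $\OO(\sqrt h)$ and \eqref{sm2} where it is $\OO(\sqrt{h/\eps})$.
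\end{proof}

On nonnegative functions which have been regularized for a time $\delta$, the chain and the diffusion agree up to a factor $2$.

\begin{lemma}\label{stab}
Let $f\ge0$ be bounded and measurable, let $k\le N$ and $t_k+\delta\le t_*\le5T$, and set $\Psi_n=P_{t_*-t_n}f(Z_n)$. For every stopping time $\tau$ with $n\le\tau\le k$,
$$
\tfrac12\Psi_n-Ch^9\|f\|_\infty\le\E_n\Psi_\tau\le2\Psi_n+Ch^9\|f\|_\infty .
$$
\end{lemma}

\begin{proof}
By \eqref{c1}, for $l<k$ we have $|\E_l\Psi_{l+1}-\Psi_l|\le a_l\Psi_l+Ch^{10}\|f\|_\infty$, where $a_l=C(Rh/(t_*-t_{l+1}))^{3/2}$. Moreover $\sum_{l<k}a_l\le CR^{3/2}(h/\delta)^{1/2}\le CR^{-1/2}$. Up to an error $Ch^{10}\|f\|_\infty$ per step, $\Psi_l/\prod_{i<l}(1+a_i)$ is a supermartingale and $\Psi_l/\prod_{i<l}(1-a_i)$ is a submartingale. We conclude by optional stopping.
\end{proof}

\subsection{Convergence speed of flow chains}
Let $\bar\jmath\le q$ be the first index such that $\delta_{\bar\jmath}\ge T$, and set
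$$
\Gamma'_q(x)=\sum_{j<\bar\jmath}\int_0^TP_t\Theta_{t,\delta_j}(x)\,dt .
$$

\begin{theorem}\label{flow}
For a flow chain of type $\iota$ and every stopping time $\tau\le N$,
\begin{equation}\label{up}
\J(Z,\tau)\le u_0(x)+CR^6h\,(1+\iota\,\Gamma'_q(x)).
\end{equation}
If $\iota=0$, there is a stopping time $\tau\le N$ such that
\begin{equation}\label{low}
\J(Z,\tau)\ge u_0(x)-CR^6h .
\end{equation}
\end{theorem}

\begin{proof}
\textbf{Step 1. The test function.} Fix $r\in[0,h]$ and put $s_j=\delta_j+r$. Let $U^s_n=P_s\pi_{t_n+s}$. We have
\begin{equation}\label{mono}
U^s_n-U_n^{s+s'}=P_sF_{t_n+s,s'}\ge0 .
\end{equation}
We define
$$
w_n=U^{s_0}_n+P_{T-t_n+\delta}\,g_T,\qquad c_n=U_n^{s_0}-U_n^{s_0+h},\qquad\Sigma_\tau=\sum_{n<\tau}c_n(Z_n).
$$
Then $0\le c_n\le Ch$, $c_n=0$ for $n\ge N$, and $w_n-P_hw_{n+1}=c_n$. Hence, for every stopping time $\tau\le N$,
\begin{equation}\label{doob}
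\E[w_\tau(Z_\tau)]=w_0(x)-\E\Sigma_\tau+\E\sum_{n<\tau}\Err_nw_{n+1}.
\end{equation}

Let us compare $w$ with $u$. By Lemma \ref{reg}$(ii)$, we can fix $C_1$ such that $\varphi_s=P_sg_T-g_T+C_1s$ is nonnegative. For $t\in[T,6T]$, \eqref{sm1} and the Lipschitz bound on $P_tg_T$ give $|\partial_tP_tg_T|=|\L P_tg_T|\le CR$. Therefore
\begin{equation}\label{phi}
P_t\varphi_s\le CRs\qquad\mbox{for }t\in[T,3T],\ s\le T.
\end{equation}
Now $w_n-u_{t_n}=-F_{t_n,s_0}+P_{T-t_n}(P_\delta g_T-g_T)$, and Lemma \ref{reg}$(ii)$ gives
$$
-C\delta\le P_\delta g_T-g_T\le P_\delta\varphi_{3\delta}+C\delta .
$$
By Lemma \ref{stab} with $t_*=T+\delta$ and by \eqref{phi}, for every stopping time, including $\tau=0$,
\begin{equation}\label{wu}
\big|\E[w_\tau(Z_\tau)-u_{t_\tau}(Z_\tau)]\big|\le CR\delta .
\end{equation}

\noindent\textbf{Step 2. Local errors on the European part.} We write
$$
P_\delta g_T=P_{\delta_{\bar\jmath}}\,g_T+\sum_{j<\bar\jmath}\big(C_1\delta_j-P_{\delta_j}\varphi_{\delta_j}\big)
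$$
and we note that $\Err_n$ vanishes on constants. Fix $j<\bar\jmath$ and set $s=T-t_{n+1}+\delta_j$. Lemma \ref{stab} and \eqref{phi} give $\E[P_{s+h}\varphi_{\delta_j}(Z_n)]\le CR\delta_j$. Since $\Lip(\varphi_{\delta_j})\le C$, \eqref{c2} yields
$$
\E|\Err_nP_s\varphi_{\delta_j}|\le C(Rh/s)^2R\delta_j+CRh^2/s .
$$
The sum over $n$ is at most $CR^3h+CqRh$. Again by \eqref{c2}, the term $P_{\delta_{\bar\jmath}}\,g_T$ contributes at most $CR^2h^2$ per step. Summing over $j$, we obtain
\begin{equation}\label{eur}
\E\sum_{n<N}|\Err_nP_{T-t_{n+1}+\delta}\,g_T|\le CR^4h .
\end{equation}

\noindent\textbf{Step 3. Local errors on the premium.} Since $U_{n+1}^{s_{\bar\jmath}}=0$ and $s_{j+1}=s_j+\delta_j$, \eqref{mono} gives
$$
U_{n+1}^{s_0}=\sum_{j<\bar\jmath}P_{s_j}F_{t_{n+1}+s_j,\delta_j}.
$$
We apply \eqref{c2} to each term and we bound the gradient by Lemma \ref{reg}$(iv)$. This gives
\begin{equation}\label{prem}
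|\Err_nU_{n+1}^{s_0}|\le C\sum_{j<\bar\jmath}\Big[\Big(\frac{Rh}{\delta_j}\Big)^2a_{n,j}+\iota Rh^2b_{n,j}+h^{10}\Big],
\end{equation}
where
$$
a_{n,j}=\big(U_n^{s_j+h}-U_n^{s_{j+1}+h}\big)(Z_n),\qquad b_{n,j}=P_{s_j+h}\Theta_{t_{n+1}+s_j,\delta_j}(Z_n).
$$
Let $L_j=\lceil2\delta_j/h\rceil$, so that $s_{j+1}+h\le s_0+L_jh$. By \eqref{mono},
$$
a_{n,j}\le\big(U_n^{s_0}-U_n^{s_0+L_jh}\big)(Z_n)=\sum_{k=n}^{n+L_j-1}P_{t_k-t_n}c_k(Z_n).
$$
As $c_k=P_{s_0}F_{t_k+s_0,h}$, Lemma \ref{stab} bounds the $k$th term by $2\E_n[c_k(Z_k)]+Ch^9$; the terms with $k\ge N$ vanish. We sum over $n<\tau$. Each $k$ appears at most $L_j$ times, and at most $L_j$ values of $k$ satisfy $k\ge\tau$. Since $c_k\le Ch$,
$$
\E\sum_{n<\tau}a_{n,j}\le2L_j\,\E\Sigma_\tau+CL_j^2h .
$$
So the first terms in \eqref{prem} contribute at most
$$
C\sum_{j<\bar\jmath}\Big(\frac{R^2h}{\delta_j}\,\E\Sigma_\tau+R^2h\Big)\le CR^{-2}\,\E\Sigma_\tau+CqR^2h .
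$$
For the second terms, we use Lemma \ref{stab} and $\|\Theta_{t,\delta_j}\|_\infty\le Ch^{-2}$. We get
$$
h\sum_{j<\bar\jmath}\sum_{n<N}\E b_{n,j}\le2\gamma(r)+C,\qquad\gamma(r)=h\sum_{j<\bar\jmath}\sum_{n<N}P_{t_{n+1}+s_j}\Theta_{t_{n+1}+s_j,\delta_j}(x).
$$
Observe that $h^{-1}\int_0^h\gamma(r)dr\le\Gamma_q'(x)$.

\smallskip
\noindent\textbf{Step 4. Conclusion.} For $q$ large, $CR^{-2}\le1$. By \eqref{doob}, \eqref{wu}, \eqref{eur} and Step 3,
\begin{equation}\label{key}
\big|\E[u_{t_\tau}(Z_\tau)]-u_0(x)+\E\Sigma_\tau\big|\le\E\Sigma_\tau+CR^5h+\iota\,CRh\gamma(r).
\end{equation}
In the upper bound the two terms $\E\Sigma_\tau$ cancel. Since $g\le u$, we obtain \eqref{up} by averaging over $r$.

Let now $\iota=0$ and
$$
\tau=\min\{n:u_{t_n}(Z_n)-g_{t_n}(Z_n)\le C_0\delta_*\}\le N .
$$
By \eqref{mono}, $c_n\le U_n^0-U_n^{s_0+h}=F_{t_n,s_0+h}$, and $s_0+h\le3\delta$. So Lemma \ref{reg}$(iii)$ and Lemma \ref{far} give $c_n(Z_n)\le Ch^{10}$ whenever $n<\tau$ and $t_n+4\delta_*\le T$. There are at most $4\delta_*/h+1$ other indices $n<\tau$, and for them $c_n\le Ch$. Hence $\Sigma_\tau\le C\delta_*$, and \eqref{key} gives
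$$
\J(Z,\tau)\ge\E[u_{t_\tau}(Z_\tau)]-C_0\delta_*\ge u_0(x)-C\delta_* .
$$
As $\delta_*\le2R^6h$, this is \eqref{low}.
\end{proof}

\section{Locally consistent chains}\label{sect-proof}
We now return to the chain $Y^h$ and to its noise $\xi\in\R^m$. We shall couple $Y^h$ with flow chains and then remove the viscosity.

\subsection{Comparison of schemes driven by the same noise}
Set
$$
\Phi_n(z)=z+h\mu(z)+\sqrt h\,\sigma(z)\xi_{n+1}+hM(z,\xi_{n+1}).
$$
We use the following standard estimate. Let $p\ge2$, let $S$ and $S'$ be adapted processes with $S_0=S_0'$, and put
$$
\rho_{n+1}=\big(S_{n+1}-\Phi_n(S_n)\big)-\big(S'_{n+1}-\Phi_n(S'_n)\big).
$$
If $\|\E_n\rho_{n+1}\|_p\le ha$ and $\|\rho_{n+1}\|_p\le\sqrt h\,(a+C\|S_n-S'_n\|_p)$ for all $n$, then
\begin{equation}\label{gron}
\big\|\max_n|S_n-S'_n|\big\|_p\le Ca .
\end{equation}
Indeed, Burkholder's inequality bounds $\|\max_{k\le n}|S_k-S'_k|\|_p^2$ by $Ca^2+Ch\sum_{k<n}\|S_k-S'_k\|_p^2$, and Gronwall's lemma applies.

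For a sequence $\theta$ of martingale differences, define $S^\theta$ by
$$
S_0^\theta=y,\qquad S^\theta_{n+1}=\Phi_n(S^\theta_n)+\sqrt h\,\theta_{n+1}.
$$

\begin{lemma}\label{mid}
Let $\theta,\theta'$ be martingale differences with $\theta=\OO(1)$ and $\theta'=\OO(\kappa)$. For every stopping time $\tau$,
$$
\J(S^{\theta+\theta'},\tau)+\J(S^{\theta-\theta'},\tau)\ge2\J(S^\theta,\tau)-C\kappa^2 .
$$
\end{lemma}

\begin{proof}
Write $S^\pm=S^{\theta\pm\theta'}$ and $\bar S=(S^++S^-)/2$. By \eqref{gron}, $\|\max_n|S^+_n-S^-_n|\|_4\le C\kappa$. The process $\bar S$ satisfies the recursion of $S^\theta$ up to the term
$$
\rho_{n+1}=\tfrac12\Phi_n(S_n^+)+\tfrac12\Phi_n(S_n^-)-\Phi_n(\bar S_n),
$$
for which $|\E_n\rho_{n+1}|\le Ch|S_n^+-S_n^-|^2$ and $\E_n|\rho_{n+1}|^2\le Ch|S_n^+-S_n^-|^4$. So \eqref{gron} gives $\|\max_n|\bar S_n-S_n^\theta|\|_2\le C\kappa^2$. We conclude because $g_t$ is semiconvex and Lipschitz.
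\end{proof}

\begin{lemma}\label{expand}
Let $Z$ be a flow chain with noise $(\xi,\xi')\in\R^m\times\R^d$. Set $\kappa^2=h+\eps$ and $\theta_{n+1}(z)=\sqrt h\sum_k\lambda^k_{n+1}B_k(z)+\sqrt\eps\,\xi'_{n+1}$. Then
$$
Z_{n+1}=\Phi_n(Z_n)+\sqrt h\,\theta_{n+1}(Z_n)+\rho_{n+1},
$$
with $\E_n\rho_{n+1}=\OO(h\kappa^2)$ and $\rho_{n+1}=\OO(\sqrt h\,\kappa^2)$.
\end{lemma}

\begin{proof}
Write $A_n=a+b+c$, with $a=\sqrt h\,\sigma\xi_{n+1}$, $b=\sqrt h\,\theta_{n+1}$ and $c=hV_0$. We expand $\exp(A_n)z$ to the third order, with remainder $\OO(h^2)$. The first order terms and the second order term in $(a,a)$ give $\Phi_n(z)+\sqrt h\,\theta_{n+1}(z)$. The second order terms in $(a,b)$, $(a,c)$ and $(b,c)$ are centered and $\OO(h\kappa)$. The third order term in $(a,a,a)$ is $\OO(h^{3/2})$ and has conditional mean $\OO(h^2)$. All the other terms are $\OO(h\kappa^2)$. Since $\sqrt h\le\kappa$, the statement follows.
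\end{proof}

\subsection{Removing the viscosity}
In this subsection $\eps=R\bar h$. Let $\bar t_i=i\bar h$ and consider the Bermudan values
$$
\beta_{2^q}=g_T,\qquad\beta_i=\max(g_{\bar t_i},P_{\bar h}\beta_{i+1}).
$$
For $t\in[\bar t_i,\bar t_{i+1})$ set $\tilde u_t=P_{\bar t_{i+1}-t}\beta_{i+1}$. This function is smooth, because $\eps>0$, and it belongs to $\SC_C$, by the proof of Lemma \ref{reg}$(i)$. Rounding an optimal time up to the grid and using Lemma \ref{reg}$(ii)$, we get, as in \cite{BP},
\begin{equation}\label{berm}
\beta_i\ge u_{\bar t_i}-C\bar h .
\end{equation}
We define
$$
\Gamma''_q=\int_0^TP^0_t|\Delta\tilde u_t|\,dt,\qquad\Gamma_q=\Gamma'_q+\Gamma''_q .
$$
The function $\Gamma_q$ depends on $q$, $\eta$ and the data of the continuous problem only. For $z\in\R^d$, let $\omega_z(x)=\exp(-\sqrt{1+|x-z|^2})$.

\begin{proposition}\label{visc}
\begin{itemize}
\item[$(i)$] $\Gamma_q$ is finite everywhere and $u_0\le v+C\eps(1+\Gamma_q)$.
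\item[$(ii)$] $\int\Gamma_q\,\omega_z\,dx\le Cq$ for every $z$.
\item[$(iii)$] Under the uniform H\"ormander condition, if $v(y)>g_0(y)$ then $\sup_q\Gamma_q(y)/q<\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
$(i)$ On $[\bar t_i,\bar t_{i+1})$ we have $(\partial_t+\L)\tilde u=0$. It\^o's formula along $Y$ gives
$$
P_{\bar h}\beta_{i+1}=P^0_{\bar h}\beta_{i+1}+\frac\eps2\int_{\bar t_i}^{\bar t_{i+1}}P^0_{t-\bar t_i}\Delta\tilde u_t\,dt .
$$
The passage to the right endpoint is justified by $\Delta\tilde u_t\ge-C$. This also shows that $\Gamma''_q$ is bounded for each $q$, and so is $\Gamma_q'$. Since $u^0_{\bar t_i}\ge\max(g_{\bar t_i},P^0_{\bar h}u^0_{\bar t_{i+1}})$, backward induction yields $\beta_0\le v+\frac\eps2\Gamma''_q$. We conclude by \eqref{berm}.

$(ii)$ Write $\omega=\omega_z$. We have $|\nabla\omega|+|D^2\omega|\le C\omega$, so the adjoint of $\L$ satisfies $\L^*\omega\le C\omega$, also for $\eps=0$. Hence, for $f\ge0$,
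$$
\int(P_tf+P^0_tf)\,\omega\,dx\le C\int f\omega\,dx .
$$
By semiconvexity, $|\Delta\tilde u_t|\le\Delta\tilde u_t+C$. Integrating by parts, and arguing in the same way for the second differences of $u_t$, we obtain
\begin{equation}\label{L1}
\int\big(|\Delta\tilde u_t|+\Theta_{t,s}\big)\,\omega\,dx\le C,\qquad s\le T.
\end{equation}
The statement follows because $\bar\jmath\le q$.

$(iii)$ Here the constants may depend on $y$. We use the kernel bounds of Kusuoka and Stroock \cite[Corollary 3.25]{KS}. Under the uniform H\"ormander condition $X_t$ has a smooth density $p^\eps_t(x,x')$, also for $\eps=0$, and there is $\nu$ such that
\begin{equation}\label{kernel}
|\partial_x^\alpha p^\eps_t(x,x')|\le Ct^{-\nu}e^{-c|x-x'|^2/t},\qquad|\alpha|\le2,\quad t\le T,\quad|x-y|\le1 .
\end{equation}
The constants involve only the H\"ormander condition and bounds on the coefficients, so they are uniform in $\eps\in[0,1]$.

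Let $Q_k=[0,k\varrho]\times\{|x-y|\le k\varrho\}$. By continuity, we can fix $\varrho<(T\wedge1)/4$ such that $u^0-g\ge c>0$ on $Q_4$. By Lemma \ref{reg}$(i)$ and \eqref{berm}, for large $q$ both $u$ and the $\beta_i$ are larger than $g$ on $Q_4$. So $f=u$ and $f=\tilde u$ are continuous solutions of $(\partial_t+\L)f=0$ there, classical except possibly at the grid times.

Take a smooth cutoff $\psi$ which equals $1$ on $Q_3$ and is supported in $Q_4$, away from its top and lateral boundary. Since $f_t\in\SC_C$, the function $k=(\partial_t+\L)(\psi f)$ is bounded uniformly in $q$, and it vanishes on $Q_3$. We have $\psi_tf_t=-\int_t^TP_{s-t}k_s\,ds$, so \eqref{kernel} gives $|D^2f|\le C$ on $Q_2$. It follows that $|\Delta\tilde u_t|$ and all the $\Theta_{t,s}$ are bounded by $C$ on $Q_1$. For $(t,x')\notin Q_1$, \eqref{kernel} gives $p^\eps_t(y,x')+p^0_t(y,x')\le C\omega_y(x')$, and we use \eqref{L1}. Thus $\Gamma_q(y)\le Cq$ for large $q$.
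\end{proof}

\subsection{Proof of the main result}
\begin{proof}[Proof of Theorem \ref{main}]
For a random vector $\chi$ attached to the step $n+1$, let
$$
\Pi\chi=\chi-\E_n\chi-\E_n[\chi\xi_{n+1}^\star]\,\xi_{n+1}.
$$
This vector is conditionally centered and uncorrelated with $\xi_{n+1}$. Set $\chi_{n+1}=\Pi(\zeta_{n+1}-M(Y^h_n,\xi_{n+1}))$. By Assumption $\mathcal C$,
\begin{equation}\label{Yh}
Y^h_{n+1}=\Phi_n(Y^h_n)+h\chi_{n+1}+\rho_{n+1},\qquad\E_n\rho_{n+1}=\OO(h^2),\quad\rho_{n+1}=\OO(h^{3/2}).
\end{equation}
We add to the filtration an independent i.i.d.\ sequence $G_n$ of standard Gaussian vectors in $\R^d$. This does not change $v^h(y)$. All the flow chains below start from $y$.

\smallskip
\noindent\textbf{Step 1. Proof of $(i)$.} Under Assumption $\mathcal T$,
$$
\chi_{n+1}=\sum_k(\Pi\lambda^k_{n+1})B_k(Y^h_n)+\sqrt h\,\Pi\zeta'_{n+1}.
$$
Let $Z$ be the flow chain of type $0$ with noise $(\xi,G)$ and coefficients $\Pi\lambda^k$. By Lemma \ref{expand} and \eqref{Yh}, the recursions of $Z$ and $Y^h$ differ by the centered term $h\sum_k(\Pi\lambda^k_{n+1})(B_k(Z_n)-B_k(Y^h_n))$, plus a term $\OO(h^{3/2})$ with conditional mean $\OO(h^2)$. So \eqref{gron} gives $\|\max_n|Z_n-Y^h_n|\|_2\le Ch$. For $\eps=\bar h^2$ we also have $|u_0-v|\le Ch$. Theorem \ref{flow} now yields $|v^h(y)-v(y)|\le CR^6h\le Ch^{1-\eta}$.

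\smallskip
\noindent\textbf{Step 2. An upper bound for $Y^h$ and for its reflection.} From now on we only assume $\mathcal C$. Let $\theta=\sqrt h\,\chi$. By \eqref{Yh} and \eqref{gron},
\begin{equation}\label{YS}
|\J(Y^h,\tau)-\J(S^\theta,\tau)|\le Ch\qquad\mbox{for every }\tau .
\end{equation}
Take $\eps=R\bar h$ and a second independent Gaussian sequence $G'$. For $q$ large we can define
$$
\theta'_{n+1}=\big(\eps\Id-h\,\E_n[\chi_{n+1}\chi_{n+1}^\star]\big)^{1/2}G'_{n+1},\qquad\xi^\pm=\eps^{-1/2}(\pm\theta+\theta').
$$
In the filtration enlarged with $G'$, the vector $(\xi,\xi^\pm)$ is $\OO(1)$ and conditionally centered, with identity covariance. The third moments which contain $\theta'$ vanish, because $G'$ is symmetric and $\xi,\chi$ are centered. So the third moments which involve $\xi^\pm$ are $\OO(\sqrt{h/\eps})$. Therefore this noise, with $\lambda=0$, defines a flow chain $Z^\pm$ of type $1$. By Lemma \ref{expand} and \eqref{gron},
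$$
\big\|\max_n|Z_n^\pm-S_n^{\pm\theta+\theta'}|\big\|_2\le C\eps .
$$
Let $\tau$ be a stopping time of the filtration without $G'$. Changing $G'$ into $-G'$ shows that $\J(S^{\pm\theta+\theta'},\tau)=\J(S^{\pm\theta-\theta'},\tau)$. By Lemma \ref{mid}, \eqref{up} and Proposition \ref{visc}$(i)$,
\begin{equation}\label{both}
\J(S^{\pm\theta},\tau)\le\J(Z^\pm,\tau)+C\eps\le v(y)+CR^6h\,(1+\Gamma_q(y)).
\end{equation}
With the sign $+$ and \eqref{YS}, this gives $v^h(y)\le v(y)+CR^6h(1+\Gamma_q(y))$.

\smallskip
\noindent\textbf{Step 3. The lower bound.} Let $Z^0$ be the flow chain of type $0$ with noise $(\xi,G)$ and $\lambda=0$. As in Step 1, $\|\max_n|Z^0_n-S^0_n|\|_2\le Ch$. So \eqref{low} provides a stopping time $\tau$, which does not depend on $G'$, such that $\J(S^0,\tau)\ge v(y)-CR^6h$. We apply Lemma \ref{mid} to the pair $S^{\pm\theta}$ and we use \eqref{both} with the sign $-$. We get
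$$
\J(S^\theta,\tau)\ge2\J(S^0,\tau)-\J(S^{-\theta},\tau)-Ch\ge v(y)-CR^6h\,(1+\Gamma_q(y)).
$$
By \eqref{YS} and Step 2,
$$
|v^h(y)-v(y)|\le CR^6h\,(1+\Gamma_q(y)).
$$

\noindent\textbf{Step 4. Proof of $(ii)$ and $(iii)$.} Choose $q_0$, depending only on $T$ and $\eta$, such that $R\bar h\le1$ and $\delta\le T$ for $q\ge q_0$. Set
$$
\Lambda=1+\sum_{q\ge q_0}2^{-\eta q/7}\,\Gamma_q .
$$
Then $1+\Gamma_q\le R\Lambda$, so the error is at most $CR^7h\Lambda(y)\le C\Lambda(y)h^{1-\eta}$. The integrability of $\Lambda$ follows from Proposition \ref{visc}$(ii)$, and its finiteness in the continuation region from Proposition \ref{visc}$(iii)$.
\end{proof}

\appendix
\section{Proof of Proposition \ref{smooth}}\label{app}
We refer to \cite{Nu} for Malliavin calculus. We denote by $D$ the Malliavin derivative, by $D^*$ its adjoint and by $J_s$ the Jacobian matrix of $x\mapsto X^x_s$, and we set $H=L^2([0,1];\R^{m+d})$. Let $\mathcal K$ be the class of the families $G(s,x)$, $s\in(0,1]$, of smooth Wiener functionals which are smooth in $x$, and whose $x$-derivatives of any order have all their Malliavin--Sobolev norms bounded uniformly in $s$, $x$ and $\eps$. The values may be scalars, matrices or elements of $H$. The class $\mathcal K$ contains $J_s$ and $J_s^{-1}$, and it is stable under products and under $D^*$.

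We need two known facts. The first one concerns the iterated Stratonovich integrals $I_\beta$ of $(W^0,\dots,W^{m+d})$, where $W^0_t=t$ and $I_\emptyset=1$. For every finite set of multi-indices $\beta$ and every $p$,
\begin{equation}\label{KSlemma}
\E\Big[\Big(\inf_{\sum c_\beta^2=1}\int_0^1\Big(\sum_\beta c_\beta I_\beta(t)\Big)^2dt\Big)^{-p}\Big]<\infty;
\end{equation}
see \cite[Appendix]{KS} and \cite{Ku}. The second one is the classical elliptic estimate $\|P_tf\|_{C^l}\le C(\eps t)^{-\nu_l}\|f\|_\infty$, for a suitable exponent $\nu_l$. It holds because the Malliavin matrix of $X_t$ is at least $\eps\int_0^tJ_tJ_r^{-1}(J_tJ_r^{-1})^\star dr$. As $\eps\ge h^2$, we have
\begin{equation}\label{ell}
\|P_tf\|_{C^l}\le Ch^{-3\nu_l}\|f\|_\infty,\qquad h\le t\le6T.
\end{equation}

\noindent\textbf{Step 1. Integration by parts with a remainder.} For $\alpha=(i,j_1,\dots,j_r)$, let $B_\alpha=[V_{j_r},\dots[V_{j_1},V_i]\dots]$, let $\|\alpha\|$ be its weight, and put
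$$
I_{(\alpha)}(t)=\int_{0<t_r<\dots<t_1<t}\circ\,dW^{j_r}_{t_r}\cdots\circ dW^{j_1}_{t_1}.
$$
Fix an integer $k_0$. For every smooth field $B$ one has $d(J_t^{-1}B(X_t))=\sum_{j\ge0}J_t^{-1}[V_j,B](X_t)\circ dW^j_t$. Iterating this identity, we get
$$
J_t^{-1}V_i(X_t)=\sum_{\alpha=(i,\dots),\ \|\alpha\|\le k_0}I_{(\alpha)}(t)B_\alpha(x)+t^{k_0/2}G_i(t,x),\qquad G_i\in\mathcal K .
$$
For $\alpha=(i,\dots)$ with $\|\alpha\|\le k_0$, let $a_\alpha\in H$ have $i$th component $s^{-\|\alpha\|/2}I_{(\alpha)}\mathbf 1_{[0,s]}$ and the other components null. By scaling, $a_\alpha\in\mathcal K$. Since $D^i_tX_s=J_sJ_t^{-1}V_i(X_t)$ for $t\le s$,
$$
DX_s=\sum_{\|\alpha\|\le k_0}s^{\|\alpha\|/2}J_sB_\alpha(x)\,a_\alpha+s^{(k_0+1)/2}\tilde G,\qquad\tilde G\in\mathcal K .
$$
The Gram matrix $Q=(\langle a_\alpha,a_\beta\rangle_H)$ is block diagonal and its law does not depend on $s$. By \eqref{KSlemma}, $Q^{-1}\in\mathcal K$. Notice that $Q$ does not involve the vector fields, so no relation among the $B_\alpha$ is needed. Setting $a^\alpha=\sum_\beta(Q^{-1})_{\alpha\beta}a_\beta$, we obtain
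$$
J_sB_\alpha(x)=s^{-\|\alpha\|/2}\langle DX_s,a^\alpha\rangle_H-s^{(k_0+1-\|\alpha\|)/2}\langle\tilde G,a^\alpha\rangle_H .
$$
Let $\phi\in C_b^\infty$ and $G\in\mathcal K$. By the chain rule and duality,
\begin{align*}
B_\alpha\E[\phi(X_s)G]={}&s^{-\|\alpha\|/2}\,\E\big[\phi(X_s)\big(D^*(Ga^\alpha)+s^{\|\alpha\|/2}B_\alpha G\big)\big]\\
&-s^{(k_0+1-\|\alpha\|)/2}\,\E\big[G\,\nabla\phi(X_s)\cdot\langle\tilde G,a^\alpha\rangle_H\big].
\end{align*}
We iterate this formula on the first term and we differentiate the second one directly. For a word $\mathcal B$ of weight $k\le k_0$, this gives $G'\in\mathcal K$ such that
\begin{equation}\label{ibp}
\big|\mathcal B\,\E[\phi(X_s)G]-s^{-k/2}\E[\phi(X_s)G']\big|\le Cs^{(k_0+1-k)/2}\|\phi\|_{C^k}.
\end{equation}

\noindent\textbf{Step 2. Proof of \eqref{sm1}.} Let $\varrho=\min(s/2,R^{-1/3})$, so that $\varrho^{-1}\le CR^{1/3}/s\le C/h^2$ and $s-\varrho\ge h$. We apply \eqref{ibp} at time $\varrho$, with $G=1$ and $\phi=P_{s-\varrho}f$. By \eqref{ell}, and since $\varrho\le Ch^{\eta/21}$, the right hand side is at most $Ch^{10}\|f\|_\infty$ if $k_0$ is large enough. The weight $G'$ has bounded moments of any order. So, for every $p$,
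\begin{equation}\label{trunc}
\E|\phi(X_\varrho)G'|\le R^{1/3}P_\varrho|\phi|+\|\phi\|_\infty\E\big[|G'|\mathbf 1_{|G'|>R^{1/3}}\big]\le R^{1/3}P_\varrho|\phi|+C_ph^p\|\phi\|_\infty .
\end{equation}
Finally, $P_\varrho|\phi|\le P_s|f|$ and $R^{1/3}\varrho^{-k/2}\le C(R/s)^{k/2}$ for $k\ge1$.

\smallskip
\noindent\textbf{Step 3. Proof of \eqref{sm2}.} One of the three fields is $\sqrt\eps$ times a coordinate derivative. We move it to the right by using $\partial_aV_j=V_j\partial_a+\sum_b(\partial_aV_j^b)\partial_b$. So $\eps^{-1/2}V_iV_jV_l$ is a sum, with bounded coefficients, of operators $\mathcal B\,\partial_a$, where $\mathcal B$ is the identity or a word of weight at most $2$. With $\phi$ and $\varrho$ as above,
$$
\partial_aP_sf=\sum_b\E[\partial_b\phi(X_\varrho)J_\varrho^{ba}].
$$
Applying \eqref{ibp} and \eqref{trunc} to $\partial_b\phi$, with $G=J^{ba}$, we get
$$
|\mathcal B\,\partial_aP_sf|\le CR^{1/3}\varrho^{-1}P_\varrho|\nabla\phi|+Ch^{10}\|f\|_\infty .
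$$
Since $X_{s-\varrho}$ has a density and $f$ is Lipschitz, $|\nabla\phi|\le\E[|\nabla f(X_{s-\varrho})|\,|J_{s-\varrho}|]$. The truncation used in \eqref{trunc} then gives $|\nabla\phi|\le R^{1/3}P_{s-\varrho}|\nabla f|+C_ph^p\Lip(f)$ for every $p$. As $R^{2/3}\varrho^{-1}\le CR/s$, \eqref{sm2} follows. \hfill$\square$

\end{document}
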